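\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Global approximation on triangular graphs]{Global approximation of
CR functions on triangular graphs in $\mathbb{C}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V10, 32E30}
\keywords{CR approximation, Bloom-Graham model graphs, triangular graphs,
polynomial hull}

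\begin{abstract}
We prove a global Baouendi-Treves approximation theorem for every
Bloom-Graham model graph, removing the growth assumption of Boggess and
Jupiter. This is a case of a theorem on a larger class of generic
submanifolds, the triangular graphs, whose hypotheses involve only the
compact set on which one approximates and its polynomial hull. The
theorem also contains the known result for hypersurface graphs over
convex sets.
\end{abstract}

\maketitle

\section{Introduction}
By the theorem of Baouendi and Treves \cite{BT}, a continuous CR function
on a generic submanifold of $\C^n$ is a uniform limit of holomorphic
polynomials near each point. On large compact sets this can fail, even if
the submanifold is a graph over a convex set (see \cite{BDJ} and Section
\ref{section:examples}).

Global approximation is nevertheless known for several classes of
manifolds. Nunemacher \cite{N} treated totally real submanifolds, and
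Dwilewicz and Gauthier \cite{DG} treated generic submanifolds under
additional geometric and analytic conditions. Boggess and Dwilewicz
\cite{BD} settled the case of hypersurface graphs over $\R^{2n-1}$, and
with Jupiter \cite{BDJ} they extended this to hypersurface graphs over
convex open sets. In higher codimension the closest result to ours is due
to Boggess and Jupiter \cite{BJ}. They proved global approximation on the
Bloom-Graham model graphs, recalled below, provided that the graphing map
satisfies $|Dh(x,w)|\leq C(1+|x|^N+|w|^N)$. We remove this growth
condition, and we do so within a class of graphs that contains those of
\cite{BD}, \cite{BDJ} and \cite{BJ}.

\begin{definition}
Let $1\leq d\leq n-1$, and write the points of $\C^n$ as
$(z,w)\in\C^d\times\C^{n-d}$, with $z=x+iy$. Let
$\omega\subset\R\times\C^{n-d}$ be open, and put
\[\Omega=\{(x,w)\in\R^d\times\C^{n-d}\,;\,(x_1,w)\in\omega\}.\]
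A {\em triangular graph over $\omega$} is a manifold
\[M=\{(z,w)\,;\,(x,w)\in\Omega,\
y_j=h_j(x_1,\ldots,x_j,w),\ j=1,\ldots,d\},\]
where $h=(h_1,\ldots,h_d):\Omega\rightarrow\R^d$ is of class $C^1$. It is
a {\em Bloom-Graham model graph} if $\omega=\R\times\C^{n-d}$ and each
$h_j$ is independent of $x_j$.
\end{definition}

We say that a subset of $\C^n$ {\em lies over $\omega$} if
$(x_1,w)\in\omega$ at each of its points. Let $\pi(z,w)=w$. For a compact
set $K\subset M$, let $\widehat K$ be its polynomial hull, and let
\[\ell_j(K)=\max_{(z,w)\in K}
\biggl|\frac{\partial h_j}{\partial x_j}(x,w)\biggr|.\]
Our main theorem is the following.

\begin{theorem}\label{theorem:main}
Let $M$ be a triangular graph over $\omega$, and let $K\subset M$ be
compact. Assume that $\widehat K$ lies over $\omega$ and that
\begin{equation}\label{slope}
\ell_j(K)\,\ell_k(K)<1\qquad\text{whenever }j\neq k.
\end{equation}
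Then there is a compact set $K'$, with $K\subset K'\subset M$ and
$\pi(K')\subset\pi(\widehat K)$, such that every continuous CR function on
a neighbourhood of $K'$ in $M$ is a uniform limit on $K$ of holomorphic
polynomials.
\end{theorem}

The condition on $\widehat K$ holds automatically if $\omega$ is convex.
Condition \eqref{slope} holds automatically if $h_j$ depends on $x_j$ for
at most one $j$, however steep that dependence may be. In particular, for
$d=1$ and $\omega$ convex we recover the theorems of \cite{BD} and
\cite{BDJ}. For Bloom-Graham model graphs both conditions hold, and we
obtain the theorem of \cite{BJ} with no growth assumption and with control
of $K'$ in the $w$ directions.

\begin{corollary}
Let $M$ be any Bloom-Graham model graph, let $K\subset M$ be compact, and
let $A\subset\C^{n-d}$ be the polynomial hull of $\pi(K)$. There is $R>0$
such that every continuous CR function on a neighbourhood of
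$M\cap\{|x|\leq R,\ w\in A\}$ is a uniform limit on $K$ of holomorphic
polynomials.
\end{corollary}

Section \ref{section:examples} shows that the condition on $\widehat K$ is
necessary whenever the tube over $\omega$ is pseudoconvex. It also shows
that the theorem fails if $x_2$ is restricted along with $x_1$, or if $h_1$
is allowed to depend on $x_2$. We do not know whether \eqref{slope} can be
omitted. We can omit it in the following situation, which includes every
triangular graph of codimension two.

\begin{theorem}\label{theorem:analytic}
Let $M$ be a triangular graph over $\omega$ such that $h_j$ is bounded for
each $j\geq3$. Let $K\subset M$ be compact, with $\widehat K$ lying over
$\omega$. Let $f$ be a continuous CR function on $M$ which agrees near $K$
with a function holomorphic on a neighbourhood of $K$ in $\C^n$. Then $f$
is a uniform limit on $K$ of holomorphic polynomials.
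\end{theorem}

\section{Outline of Proof}
Following Baouendi and Treves, we integrate $f$ against a holomorphic
kernel along totally real slices of $M$. Our slices are the
$d$-dimensional fibres of $\pi$. Put
\[Z(s,w)=s+ih(s,w),\qquad J(s,w)=\frac{\partial Z}{\partial s}(s,w),
\qquad (s,w)\in\Omega.\]
The matrix $J$ is triangular with diagonal entries
$1+i\,\partial h_j/\partial s_j$. So it is invertible, and $M$ is generic.
We use $(s,w)$ as coordinates on $M$, and in integrals we write $f(s,w)$
for $f(Z(s,w),w)$. As usual, a continuous function $f$ is CR if
$\int_Mf\,\dbar\varphi=0$ for each smooth $(n,n-d-1)$-form $\varphi$ whose
support meets $M$ in a compact subset of the domain of $f$. We write
$\mathcal P(K)$ for the closure of the holomorphic polynomials in $C(K)$.

The kernel is built from a cutoff function $\chi\in C_c^\infty(\Omega)$
and a phase
\begin{equation}\label{phase}
E(\tau)=\sum_{j=1}^dq_j\tau_j^2+O(|\tau|^3),\qquad q_j>0,
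\end{equation}
which is holomorphic on a set $V=V_{H_1}\times\cdots\times V_{H_d}$, where
\[V_H=\C\setminus\{iy\,;\,y\in\R,\ |y|\geq H\}.\]
For a function $k$ of one complex variable, define
\[G[k]f(z,w)=\int_{\R^d}\chi(s,w)f(s,w)\,
k\bigl(E(Z(s,w)-z)\bigr)\det J(s,w)\,ds,\]
the integrand being zero off $\supp\chi$. In place of a Gaussian we use the
Poisson kernel, which corresponds to the principal branch of
\[k_\epsilon(\sigma)=\epsilon\,(\epsilon^2+\sigma)^{-(d+1)/2},
\qquad 0<\epsilon\leq1.\]
A Gaussian would require $\re E>0$ away from the diagonal. The Poisson
kernel only requires the values of $E$ there to lie in the slit plane
\[\Pi=\C\setminus(-\infty,0].\]

We construct $E$ and $\chi$ in Section \ref{section:kernel}. The idea of
giving the earlier variables much larger weights comes from \cite{BJ}. Here
the choice of each weight alternates with the choice of a cutoff radius, so
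that only bounds for $h$ on compact sets are needed. In Section
\ref{section:approx} we show that $G[k_\epsilon]f$ converges on $K$ to $f$,
up to a harmless factor. In Section \ref{section:dbar} we replace
$k_\epsilon$ by a polynomial and show that the resulting function has small
$\dbar$ on a fixed neighbourhood of $\widehat K$. We then remove this error
by the method of H\"ormander and Wermer \cite{HW}. Section
\ref{section:analytic} adapts the argument to Theorem
\ref{theorem:analytic}.

\section{Kernel Estimates}\label{section:kernel}
For $0\leq\alpha<\pi$ let
$S(\alpha)=\{re^{i\theta}\,;\,r\geq0,\ |\theta|\leq\alpha\}$. If
$\alpha+\beta<\pi$, $a\in S(\alpha)$ and $b\in S(\beta)$, then the angle
between $a$ and $b$ is at most $\alpha+\beta$, and so
\begin{equation}\label{sum}
a+b\in S(\max(\alpha,\beta)),\qquad
|a+b|\geq\cos\Bigl(\frac{\alpha+\beta}{2}\Bigr)(|a|+|b|).
\end{equation}
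Also, given $\beta<\beta'<\pi$, there is $\kappa>0$ such that
\begin{equation}\label{perturb}
a\in S(\beta),\ |b|\leq\kappa|a|\quad\Longrightarrow\quad
a+b\in S(\beta'),\ |a+b|\geq|a|/2.
\end{equation}

The phase will be a sum of functions of one variable. For
$\lambda,\delta>0$ let
\[T(\lambda,\delta)=\{\tau\in\C\,;\,|\im\tau|\leq\lambda|\re\tau|\}
\cup\{\tau\in\C\,;\,|\re\tau|\geq\delta\}.\]
This set is contained in every $V_H$. The first lemma moves the poles of a
rational function out of $V_H$ and makes it unbounded, while hardly
changing its argument on $T(\lambda,\delta)$.

\begin{lemma}\label{lemma:poles}
Let $T=T(\lambda,\delta)$ and $H,\eta>0$. Let $b$ be a rational function
with real coefficients, with a double zero at $0$ and no other zero or
pole in $T\cup\{\infty\}$. Then there is a holomorphic function $\phi$ on
$V_H$ such that $g=\phi/b$ is holomorphic near $T$, is positive on $\R$,
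and satisfies
\[|\arg g|\leq\eta,\quad |g|\geq\tfrac12\quad\text{on }T,\qquad
|g-1|\leq\eta\quad\text{on }T\cap\{|\re\tau|\leq\delta\},\]
and $|g(\tau)|\rightarrow\infty$ as $\tau\rightarrow\infty$ in $T$.
\end{lemma}

\begin{proof}
The set $T\cup\{\infty\}$ is compact in the Riemann sphere. Its complement
has two components, one containing $iH$ and the other $-iH$. The function
$\rho(\tau)=b(\tau)(\tau^2+H^2)/\tau^2$ has no zero or pole in
$T\cup\{\infty\}$. By Runge's theorem there is a rational function
$\widetilde\rho$, with poles only at $\pm iH$, such that
$\widetilde\rho/\rho$ is uniformly as close to $1$ on $T$ as we wish.
Averaging $\widetilde\rho(\tau)$ with
$\overline{\widetilde\rho(\bar\tau)}$, we may assume that $\widetilde\rho$
is real on $\R$. For $\gamma>0$ put
\[\phi(\tau)=\frac{\tau^2\,\widetilde\rho(\tau)}{\tau^2+H^2}
\Bigl(1+\frac{\tau^2}{H^2}\Bigr)^\gamma,\qquad\text{so that}\qquad
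g=\frac{\widetilde\rho}{\rho}\Bigl(1+\frac{\tau^2}{H^2}\Bigr)^\gamma.\]
The function $1+\tau^2/H^2$ maps $V_H$ into $\Pi$ and is bounded away from
zero on $T$. The set $T\cap\{|\re\tau|\leq\delta\}$ is compact. Hence all
the assertions hold when $\gamma$ is small.
\end{proof}

Suppose that $2\arctan\lambda<\alpha<\pi$, and take
$b(\tau)=N^2\tau^2/(1+N^2\tau^2)$. If $\tau\neq0$ and
$|\im\tau|\leq\lambda|\re\tau|$, then $1/b=1+(N\tau)^{-2}$ lies in
$S(2\arctan\lambda)$, and hence so does $b$. If $|\re\tau|\geq\delta$, then
\begin{equation}\label{near one}
|b(\tau)-1|=|1+iN\tau|^{-1}|1-iN\tau|^{-1}\leq(N\delta)^{-2}.
\end{equation}
With $N$ large and $\eta$ small, Lemma \ref{lemma:poles} therefore gives a
holomorphic function $\phi$ on $V_H$ such that
\begin{equation}\label{one variable}
\begin{gathered}
\phi(\tau)=q\tau^2+O(|\tau|^3)\ \text{ with }q>0,\qquad
|\phi(\tau)|\rightarrow\infty\ \text{ as }|\re\tau|\rightarrow\infty,\\
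\phi(\tau)\in S(\alpha)\ \text{ and }\
|\phi(\tau)|\geq c\min(|\tau|^2,1)\ \text{ for }\tau\in T(\lambda,\delta).
\end{gathered}
\end{equation}
The limit is uniform in $\im\tau$. Throughout, $c$ and $C$ denote positive
constants whose values vary.

\begin{lemma}\label{lemma:phase}
Let $M$ and $K$ satisfy the hypotheses of Theorem \ref{theorem:main}. There
are a function $\chi\in C_c^\infty(\Omega)$, equal to $1$ near
$\{(x,w)\,;\,(z,w)\in\widehat K\}$, a phase $E$ as in \eqref{phase}, and
constants $\beta<\pi$ and $c>0$ with the following properties. If
$(z,w)\in\widehat K$ and $(s,w)\in\supp\chi$, then $\tau=Z(s,w)-z$ lies in
$V$, and
\begin{enumerate}
\item[(a)] $E(\tau)\in S(\beta)$ and $|E(\tau)|\geq c|s-x|^2$ when
$(z,w)\in K$;
\item[(b)] $E(\tau)\in S(\beta)\setminus\{0\}$ when
$(s,w)\in\supp d\chi$.
\end{enumerate}
\end{lemma}

\begin{remark}
Part (a) gives the convergence in Section \ref{section:approx}. Part (b)
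controls the error in Section \ref{section:dbar}, where it is needed on
all of $\widehat K$.
\end{remark}

\begin{proof}
Condition \eqref{slope} says that
$\arctan\ell_j(K)+\arctan\ell_k(K)<\pi/2$ for $j\neq k$. So we can choose
$\lambda_j>\ell_j(K)$ and $\alpha_j\in(2\arctan\lambda_j,\pi)$ with
$\alpha_j+\alpha_k<\pi$ for $j\neq k$. Since $\widehat K$ lies over
$\omega$, there are $\chi_1\in C_c^\infty(\omega)$ and $\delta\in(0,1]$
such that
\begin{equation}\label{chi one}
\chi_1=1\text{ near }(s_1,w)\quad\text{whenever }(z,w)\in\widehat K,\
|s_1-x_1|\leq\delta.
\end{equation}
After decreasing $\delta$, we also have for every $j$
\begin{equation}\label{cone}
|h_j(x_1,\ldots,x_{j-1},s_j,w)-y_j|\leq\lambda_j|s_j-x_j|
\quad\text{if }(z,w)\in K,\ |s_j-x_j|\leq\delta.
\end{equation}
Let $T_j=T(\lambda_j,\delta)$, $B_1=\supp\chi_1$ and $F_1=\supp d\chi_1$.
For $j\geq2$ we shall choose radii $R_j>1+\max_{\widehat K}|x_j|$. They
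determine compact subsets of $\R^j\times\C^{n-d}$,
\begin{equation}\label{boxes}
\begin{split}
B_j&=\{(s',s_j,w)\,;\,(s',w)\in B_{j-1},\ |s_j|\leq R_j+1\},\\
F_j&=\{(s',s_j,w)\in B_j\,;\,(s',w)\in F_{j-1}\text{ or }|s_j|\geq R_j\},
\end{split}
\end{equation}
where a prime denotes the first $j-1$ coordinates.

Write $\tau=Z(s,w)-z$ and $t=\re\tau=s-x$. Because $M$ is triangular,
$\tau_1,\ldots,\tau_j$ do not depend on $s_{j+1},\ldots,s_d$. By induction
on $j$ we construct a phase $E_j$ in $j$ variables, defined at
$(\tau_1,\ldots,\tau_j)$ whenever $(z,w)\in\widehat K$ and
$(s_1,\ldots,s_j,w)\in B_j$. We also construct an angle $\beta_j<\pi$,
with $\beta_j+\alpha_k<\pi$ for all $k>j$, such that at these points
\begin{enumerate}
\item[(a$_j$)] $E_j\in S(\beta_j)$ and
$|E_j|\geq c(t_1^2+\cdots+t_j^2)$ when $(z,w)\in K$;
\item[(b$_j$)] $E_j\in S(\beta_j)\setminus\{0\}$ when
$(s_1,\ldots,s_j,w)\in F_j$.
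\end{enumerate}

For $j=1$, take $H_1$ greater than the maximum of $|\im\tau_1|$ over
$(z,w)\in\widehat K$, $(s_1,w)\in B_1$. Let $E_1$ be the function
\eqref{one variable} for $\lambda_1,\alpha_1,\delta,H_1$, and let
$\beta_1=\alpha_1$. If $(z,w)\in K$, then $\tau_1\in T_1$ by \eqref{cone}.
If $(s_1,w)\in F_1$, then $|t_1|>\delta$ by \eqref{chi one}. This proves
(a$_1$) and (b$_1$).

Now let $j\geq2$, and suppose that $E_{j-1}$, $\beta_{j-1}$ and $B_{j-1}$
have been fixed. Let $(z,w)\in\widehat K$, $(s',w)\in B_{j-1}$ and
$s_j\in\R$. By compactness there is $H_j>1$ such that $\tau_j$ lies in the
rectangle
\[D_j=\{\sigma\in\C\,;\,|\re\sigma|\leq\delta,\ |\im\sigma|\leq H_j-1\}\]
whenever $|t_j|\leq\delta$. Thus $\tau_j\in T_j\cup D_j\subset V_{H_j}$ for
every $s_j$. Let $\phi$ be the function \eqref{one variable} for
$\lambda_j,\alpha_j,\delta,H_j$, and put
\[E_j=\Lambda E_{j-1}(\tau')+\phi(\tau_j),\qquad\Lambda\geq1.\]
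Let $\beta^*=\max(\beta_{j-1},\alpha_j)$, and fix $\beta_j\in(\beta^*,\pi)$
with $\beta_j+\alpha_k<\pi$ for $k>j$. Since $\beta_{j-1}+\alpha_j<\pi$, we
may apply \eqref{sum} to the sectors $S(\beta_{j-1})$ and $S(\alpha_j)$. We
choose first $\Lambda$ and then $R_j$. In the next two paragraphs the
constants are independent of $\Lambda$ and $s_j$.

Suppose that $(z,w)\in K$. If $|t_j|\geq\delta$, then $\tau_j\in T_j$, and
\eqref{sum} gives
\begin{equation}\label{step}
E_j\in S(\beta_j),\qquad
|E_j|\geq c\bigl(\Lambda|t'|^2+\min(t_j^2,1)\bigr).
\end{equation}
If $|t_j|<\delta$, we compare $\tau_j$ with its value at $s'=x'$, namely
\[\tau_j^0=t_j+i\bigl(h_j(x',s_j,w)-y_j\bigr).\]
This point lies in $D_j$, since $(x',w)\in B_{j-1}$, and it lies in $T_j$
by \eqref{cone}. By \eqref{sum}, the number
$a=\Lambda E_{j-1}(\tau')+\phi(\tau_j^0)$ satisfies
\[a\in S(\beta^*),\qquad |a|\geq c(\Lambda|t'|^2+t_j^2).\]
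We have $|\tau_j^0|\leq C|t_j|$. Since $h_j$ is Lipschitz on compact
subsets of its domain, we also have $|\tau_j-\tau_j^0|\leq C|t'|$. On the
convex set $D_j$ the derivative of $\phi$ at $\sigma$ is at most
$C|\sigma|$ in modulus. Therefore
\[|E_j-a|=|\phi(\tau_j)-\phi(\tau_j^0)|\leq C|t'|(|t'|+|t_j|)
\leq C\Lambda^{-1/2}(\Lambda|t'|^2+t_j^2).\]
By \eqref{perturb}, estimate \eqref{step} holds in this case too if
$\Lambda$ is large.

Suppose next that $(z,w)\in\widehat K$ and $(s',w)\in F_{j-1}$. By
(b$_{j-1}$) and compactness, $E_{j-1}\in S(\beta_{j-1})$ and
$|E_{j-1}|\geq c$. If $\tau_j\in T_j$, then
$E_j\in S(\beta_j)\setminus\{0\}$ by \eqref{sum}. Otherwise $\tau_j\in D_j$
and $|\phi(\tau_j)|\leq C$, so \eqref{perturb} gives the same conclusion if
$\Lambda$ is large.

Fix $\Lambda$ large enough for both purposes. Then $\Lambda E_{j-1}(\tau')$
is bounded for $(z,w)\in\widehat K$ and $(s',w)\in B_{j-1}$. On the other
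hand, $\phi(\tau_j)$ lies in $S(\alpha_j)$ for large $|s_j|$, and it tends
uniformly to infinity as $|s_j|\rightarrow\infty$. By \eqref{perturb} we
can choose $R_j$ so that $E_j\in S(\beta_j)\setminus\{0\}$ whenever
$|s_j|\geq R_j$. This completes the proof of (b$_j$). As $t_j$ is bounded
on $B_j$, (a$_j$) follows from \eqref{step}.

Finally, let $E=E_d$, $\beta=\beta_d$ and
\begin{equation}\label{cutoff}
\chi(s,w)=\chi_1(s_1,w)\chi_2(s_2)\cdots\chi_d(s_d),
\end{equation}
where, for $j\geq2$, $\chi_j$ is smooth, equals $1$ on $[-R_j,R_j]$, and
vanishes for $|s_j|\geq R_j+1$. Then $\supp\chi\subset B_d$ and
$\supp d\chi\subset F_d$, and the lemma follows.
\end{proof}

\section{Approximation to the Identity}\label{section:approx}
With $\chi$ as in Lemma \ref{lemma:phase}, define
\[K'=\{(Z(s,w),w)\,;\,(s,w)\in\supp\chi,\ w\in\pi(\widehat K)\}.\]
This compact set contains $K$. Let $f$ be continuous on a neighbourhood of
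$K'$ in $M$. Multiply $\chi$ by a cutoff function of $w$ which equals $1$
near $\pi(\widehat K)$ and is supported close to $\pi(\widehat K)$. In this
way we arrange that $f$ is defined near the whole graph over $\supp\chi$.
The conclusions of Lemma \ref{lemma:phase} are unaffected, since they
involve only $w\in\pi(\widehat K)$.

\begin{lemma}\label{lemma:approx}
There is a function $\Theta$ on $K$, independent of $f$, such that
$\Theta^2$ is a nonzero constant and
$G[k_\epsilon]f\rightarrow\Theta f$ uniformly on $K$ as
$\epsilon\rightarrow0$.
\end{lemma}

\begin{proof}
Let $(z,w)\in K$. The substitution $s=x+\epsilon t$ gives
\[G[k_\epsilon]f(z,w)=\int_{\R^d}
\frac{(\chi f\det J)(x+\epsilon t,w)}
{\bigl(1+\epsilon^{-2}E(Z(x+\epsilon t,w)-z)\bigr)^{(d+1)/2}}\,dt.\]
By Lemma \ref{lemma:phase}(a) and \eqref{sum} with $\alpha=0$, the
integrand is bounded by $C(1+|t|^2)^{-(d+1)/2}$, uniformly in $\epsilon$
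and $(z,w)$. Put
\[A=J(x,w)^T\operatorname{diag}(q_1,\ldots,q_d)\,J(x,w).\]
Since $h$ is $C^1$, we have
$\epsilon^{-2}E(Z(x+\epsilon t,w)-z)\rightarrow t^TAt$ uniformly for
$(z,w)\in K$ and bounded $t$. Hence $G[k_\epsilon]f\rightarrow\Theta f$
uniformly on $K$, where
\[\Theta=\det J(x,w)\,\Phi(A),\qquad
\Phi(A)=\int_{\R^d}(1+t^TAt)^{-(d+1)/2}\,dt.\]

Let $\mathcal A$ be the set of complex symmetric matrices $A$ such that
$t^TAt\in\Pi$ for all $t\in\R^d\setminus\{0\}$. Passing to the limit in
Lemma \ref{lemma:phase}(a) shows that the matrix above belongs to
$\mathcal A$. The set $\mathcal A$ is open, and it is star-shaped about the
identity $I$. Locally uniformly on $\mathcal A$ we have
$|1+t^TAt|\geq c(1+|t|^2)$, so $\Phi$ is holomorphic there. For real
positive definite $A$, a linear substitution gives
$\Phi(A)^2\det A=\Phi(I)^2$. By analytic continuation this holds throughout
$\mathcal A$. Therefore $\Theta^2=\Phi(I)^2/(q_1\cdots q_d)$.
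\end{proof}

\section{Correcting the Dependence on $w$}\label{section:dbar}
Both the slice and the cutoff move with $w$, so $G[k]f$ need not be
holomorphic in $w$. When $f$ is CR, the error comes only from
$\supp d\chi$, where the kernel is small.

\begin{lemma}\label{lemma:dbar}
Let $\chi\in C_c^\infty(\Omega)$ and let $E$ be holomorphic on $V$. Suppose
that for every $(z,w)\in\widehat K$,
\begin{equation}\label{far}
\begin{aligned}
Z(s,w)-z&\in V&&\text{if }(s,w)\in\supp\chi,\\
E(Z(s,w)-z)&\in\Pi&&\text{if }(s,w)\in\supp d\chi.
\end{aligned}
\end{equation}
Let $f$ be a continuous CR function near the graph over $\supp\chi$, and
let $\Sigma\subset\Pi\cup\{0\}$ be compact. Then for $0<\epsilon\leq1$
there are a polynomial $p_\epsilon$ in one variable and a function
$f_\epsilon\in\mathcal P(K)$ such that
\[\sup_\Sigma|p_\epsilon-k_\epsilon|\leq\epsilon,\qquad
\sup_K|G[p_\epsilon]f-f_\epsilon|\leq C\epsilon,\]
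where $C$ is independent of $\epsilon$.
\end{lemma}

\begin{proof}
Since $\supp\chi$ and $\supp d\chi$ are compact, the points $(z,w)$
satisfying \eqref{far} form an open set. The open polynomial polyhedra
containing $\widehat K$ form a neighbourhood basis for it. So there is a
bounded pseudoconvex open set $W\supset\widehat K$ such that \eqref{far}
holds on $\overline W$. The set
\[\Sigma_1=\{E(Z(s,w)-z)\,;\,(z,w)\in\overline W,\ (s,w)\in\supp d\chi\}\]
is a compact subset of $\Pi$, and hence $|k_\epsilon|\leq C\epsilon$ on
$\Sigma_1$. The function $k_\epsilon$ is holomorphic on the simply
connected domain $\C\setminus(-\infty,-\epsilon^2]$. By Runge's theorem
there is a polynomial $p_\epsilon$ with
$|p_\epsilon-k_\epsilon|\leq\epsilon$ on $\Sigma\cup\Sigma_1$.

The function $\Gamma=G[p_\epsilon]f$ is continuous on $W$ and holomorphic
in $z$. To differentiate it in $\bar w_k$, consider the vector fields with
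continuous coefficients
\[\overline L_k=\frac{\partial}{\partial\bar w_k}
-\sum_{j=1}^d\Bigl(J^{-1}\frac{\partial Z}{\partial\bar w_k}\Bigr)_j
\frac{\partial}{\partial s_j},\qquad k=1,\ldots,n-d.\]
They annihilate $Z$ and $w$. Thus, on $M$, the differential of a $C^1$
function $\psi$ equals $\sum_k(\overline L_k\psi)\,d\bar w_k$ modulo the
$dZ_j$ and $dw_l$. Write $(\zeta,w)$ for the ambient coordinates, and apply
the CR condition to the form
$\psi\,d\zeta\wedge dw\wedge\bigwedge_{l\neq k}d\bar w_l$, where $\psi$ is
an ambient test function. We obtain
\[\int f\,(\overline L_k\psi)\det J\;ds\,dm(w)=0,\]
where $m$ is Lebesgue measure. Now fix $z$, let $\theta$ be a test function
on $\{w\,;\,(z,w)\in W\}$, and take
\[\psi(\zeta,w)=\chi(\re\zeta,w)\,p_\epsilon(E(\zeta-z))\,\theta(w),\]
cut off away from $M$. The middle factor is holomorphic, so
$\overline L_k$ annihilates it. It follows that
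\begin{equation}\label{derivative}
\frac{\partial\Gamma}{\partial\bar w_k}(z,w)=\int_{\R^d}
(\overline L_k\chi)\,f\;p_\epsilon\bigl(E(Z(s,w)-z)\bigr)\det J\,ds
\end{equation}
as distributions in $w$, for each $z$. Since $\Gamma$ and the right side
are continuous, \eqref{derivative} holds as distributions on $W$. In this
integral $p_\epsilon$ is evaluated only on $\Sigma_1$. Hence
$|\dbar\Gamma|\leq C\epsilon$ on $W$.

On a bounded pseudoconvex open set, each $\dbar$-closed $(0,1)$-form $v$
in $L^2$ equals $\dbar u$ for some $u$ with
$\|u\|_{L^2}\leq C\|v\|_{L^2}$, where $C$ depends only on the set
\cite[Theorem 4.4.2]{H}. Apply this on $W$ to $v=\dbar\Gamma$. Then
$f_\epsilon=\Gamma-u$ is holomorphic on $W$, and so $u$ is continuous. The
Bochner-Martinelli formula, applied to $u$ times a fixed cutoff function
equal to $1$ near $K$, gives the interior estimate (see \cite{HW})
\[\sup_K|u|\leq C\Bigl(\|u\|_{L^2(W)}+\sup_W|\dbar u|\Bigr)\leq C\epsilon.\]
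By the Oka-Weil theorem \cite[Theorem 2.7.7]{H}, a function holomorphic
near $\widehat K$ is a uniform limit of polynomials on $\widehat K$. Thus
$f_\epsilon\in\mathcal P(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Take $K'$ as in Section \ref{section:approx}, let $f$ be a continuous CR
function near $K'$, and adjust $\chi$ as described there. Lemma
\ref{lemma:phase} shows that \eqref{far} holds, and that
\[\Sigma=\{E(Z(s,w)-z)\,;\,(z,w)\in K,\ (s,w)\in\supp\chi\}\]
is a compact subset of $\Pi\cup\{0\}$. Lemma \ref{lemma:dbar} then gives
$|G[k_\epsilon]f-f_\epsilon|\leq C\epsilon$ on $K$. By Lemma
\ref{lemma:approx}, $\Theta f\in\mathcal P(K)$. The case $f=1$ gives
$\Theta\in\mathcal P(K)$. Since $\mathcal P(K)$ is an algebra, it contains
$\Theta^2f$, which is a nonzero constant multiple of $f$.
\end{proof}

\section{Flattening the Slice}\label{section:analytic}
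We turn to Theorem \ref{theorem:analytic}. When $f$ is holomorphic near
$K$, the slice through a point of $K$ can be deformed so that it is flat
near that point. The slopes $\ell_j(K)$ then play no role. We need a
different function of one variable.

\begin{lemma}\label{lemma:second}
Given $\lambda,\delta,H,\eta>0$, there is a holomorphic function
$\phi(\tau)=q\tau^2+O(|\tau|^3)$ on $V_H$, with $q>0$, which is positive on
$\R\setminus\{0\}$ and satisfies
\[\re\phi\geq-\eta\ \text{ on }T(\lambda,\delta),\qquad
\re\phi\geq2\ \text{ for }|\re\tau|\geq\delta,\]
and $\re\phi\rightarrow\infty$ uniformly as $|\re\tau|\rightarrow\infty$.
\end{lemma}

\begin{proof}
Let $b_0(\tau)=\tau^2/(1+\tau^2)$ and
\[b(\tau)=\frac8N\sum_{k=1}^Nb_0(2^k\tau/\delta).\]
By \eqref{near one}, $|b-8|\leq2$ for $|\re\tau|\geq\delta$. On the cone
$|\im\tau|\leq\lambda|\re\tau|$ we have $|1+\tau^2|\geq c(1+|\tau|^2)$.
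There, consequently, $|b_0|\leq C$ and
$\re b_0\geq-C\min(|\tau|^2,|\tau|^{-2})$. Summing over $k$ gives
$|b|\leq C$ and $\re b\geq-C/N$ on the cone, with $C$ depending only on
$\lambda$. For $\tau\neq0$ in the cone, the terms of the sum are nonzero
and their arguments lie between $0$ and $\arg\tau^2\in(-\pi,\pi)$. Hence
$b(\tau)\neq0$.

Apply Lemma \ref{lemma:poles} to $b$, with a small $\eta_0$ in place of
$\eta$. On $T(\lambda,\delta)\cap\{|\re\tau|\leq\delta\}$ we obtain
$\re\phi\geq-C/N-C\eta_0$. For $|\re\tau|\geq\delta$ we obtain
$\re\phi\geq\frac23|\phi|\geq2$. It remains to take $N$ large and $\eta_0$
small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:analytic}]
Choose $\chi_1\in C_c^\infty(\omega)$ and $\delta_0\in(0,1]$ so that
\eqref{chi one} holds with $\delta_0$ in place of $\delta$. We keep the
notation $B_j$, $F_j$, $\tau$ and $t$ from the proof of Lemma
\ref{lemma:phase}. Write $\|t\|_j=\max_{k\leq j}|t_k|$, and put
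\[\tau^{(r)}=t+ir\im\tau,\qquad0\leq r\leq1.\]
There is $\lambda>0$ such that, for all $j$,
\begin{equation}\label{lipschitz}
|\im\tau_j|\leq\lambda\|t\|_j\quad\text{if }(z,w)\in K,\
\|t\|_j\leq\delta_0.
\end{equation}
There is also $H>1$ such that $\tau_j^{(r)}$ lies in
\[D=\{\sigma\,;\,|\re\sigma|\leq1,\ |\im\sigma|\leq H-1\}\]
whenever $(z,w)\in\widehat K$, $(s_1,w)\in B_1$ and $|t_j|\leq1$. For
$j\leq2$ this follows from compactness, and for $j\geq3$ from the
boundedness of $h_j$. Thus $H$ is fixed before any radius is chosen, and
$\tau^{(r)}\in V=(V_H)^d$ whenever $(z,w)\in\widehat K$ and
$(s_1,w)\in B_1$.

We claim that for each $j$, each $\delta\in(0,\delta_0]$ and each
$\eta\in(0,1]$ there are radii $R_2,\ldots,R_j$ and a phase $E_j$, positive
on $\R^j\setminus\{0\}$, with the following properties.
\begin{enumerate}
\item[(i)] If $(z,w)\in K$, $(s_1,\ldots,s_j,w)\in B_j$ and
$0\leq r\leq1$, then $\re E_j(\tau^{(r)})\geq-\eta$. If moreover
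$\|t\|_j\geq\delta$, then $\re E_j(\tau^{(r)})\geq1$.
\item[(ii)] If $(z,w)\in\widehat K$ and $(s_1,\ldots,s_j,w)\in F_j$, then
$\re E_j(\tau)\geq1$.
\end{enumerate}
For $j=1$ the function in Lemma \ref{lemma:second} will do, by
\eqref{lipschitz} and \eqref{chi one}.

Let $j\geq2$. Take $\phi$ from Lemma \ref{lemma:second}, with $\eta/4$ in
place of $\eta$, and put $\Lambda=1+\max_D|\phi|$. Then
$\re\phi(\tau_j^{(r)})\geq1-\Lambda$ at all the points in question. Choose
$\delta'\in(0,\delta]$ so that $\re\phi\geq-\eta/2$ at all points of $D$
within distance $\lambda\delta'$ of $D\cap T(\lambda,\delta)$. Apply the
claim for $j-1$ with $\delta'$ and $\eta/(2\Lambda)$, and put
$E_j=\Lambda E_{j-1}+\phi(\tau_j)$. There are three cases in (i).
\begin{itemize}
\item If $\|t\|_{j-1}\geq\delta'$, then
$\re E_j\geq\Lambda+(1-\Lambda)=1$.
\item If $|t_j|\geq\delta$, then $\re E_j\geq-\eta/2+2\geq1$.
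\item Otherwise $|\im\tau_j^{(r)}|\leq\lambda|t_j|+\lambda\delta'$ by
\eqref{lipschitz}, and so $\re E_j\geq-\eta/2-\eta/2$.
\end{itemize}
For (ii), if $(s',w)\in F_{j-1}$ then again
$\re E_j\geq\Lambda+(1-\Lambda)$. Since $\re\phi\rightarrow\infty$, we can
choose $R_j$ so that $\re E_j\geq1$ for $|s_j|\geq R_j$ as well. This
proves the claim.

Let $\widetilde f$ be holomorphic on an open set $O\supset K$, with
$\widetilde f=f$ on $M\cap O$. Choose $\delta\leq\delta_0/2$ so small that
$(z+\tau^{(r)},w)\in O$ whenever $(z,w)\in K$, $\|t\|_d\leq2\delta$ and
$0\leq r\leq1$. Let $E=E_d$ be given by the claim for this $\delta$ and
$\eta=1$, and let $\chi$ be given by \eqref{cutoff}. By (ii), condition
\eqref{far} holds. By (i), there is a compact set
$\Sigma\subset[0,\infty)\cup\{\re\sigma\geq1\}$ containing
$E([-\delta,\delta]^d)$ and all the values $E(\tau^{(r)})$ in (i) with
$\|t\|_d\geq\delta$. Take $p_\epsilon$ and $f_\epsilon$ from Lemma
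\ref{lemma:dbar}.

Fix a smooth function $r:\R^d\rightarrow[0,1]$ which is $0$ for
$\|t\|_d\leq\delta$ and $1$ for $\|t\|_d\geq2\delta$. For $(z,w)\in K$,
deform the slice $\zeta=z+\tau$ linearly to $\zeta=z+\tau^{(r(t))}$. Only
points with $\|t\|_d<2\delta$ move, and $\chi=1$ at these points. The form
$\widetilde f(\zeta,w)\,p_\epsilon(E(\zeta-z))\,d\zeta$ is holomorphic and
of top degree in $\zeta$, hence closed, near the region swept out. By
Stokes' theorem the deformation does not change the integral. On the part
of the new slice where $\|t\|_d\geq\delta$ we have $\re E\geq1$, so
$|p_\epsilon(E)|\leq2\epsilon$. Hence, uniformly on $K$,
\[G[p_\epsilon]f(z,w)=\int_{[-\delta,\delta]^d}\widetilde f(z+t,w)\,
k_\epsilon(E(t))\,dt+O(\epsilon).\]
On this cube $E(t)\geq c|t|^2$. Rescaling as in Lemma \ref{lemma:approx}
shows that the integral tends uniformly on $K$ to
$\Phi(I)(q_1\cdots q_d)^{-1/2}f$. So does $f_\epsilon$, and therefore
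$f\in\mathcal P(K)$.
\end{proof}

\section{Examples}\label{section:examples}
We close by testing the hypotheses of Theorem \ref{theorem:main}.
Counterexamples to global approximation in higher codimension already
appear in \cite{BDJ}, and we claim no novelty for the phenomena below.

\begin{example}
Suppose that the tube $\mathcal T=\{(z_1,w)\,;\,(x_1,w)\in\omega\}$ is
pseudoconvex. Then the condition on $\widehat K$ is necessary. Indeed,
write $\xi=(z_1,w)$, and suppose that $\xi=\xi^0\notin\mathcal T$ at some
point of $\widehat K$. By Cartan's Theorem B there are holomorphic
functions $g_k$ on $\mathcal T$ with $\sum_k(\xi_k-\xi_k^0)g_k=1$. They are
CR on $M$. If all of them belonged to $\mathcal P(K)$, there would be a
polynomial which is within $1/2$ of $1$ on $K$ and vanishes at a point of
$\widehat K$. This is impossible. Thus, when $\mathcal T$ is pseudoconvex
and \eqref{slope} holds, every continuous CR function on $M$ belongs to
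$\mathcal P(K)$ if and only if $\widehat K$ lies over $\omega$.
\end{example}

\begin{example}
The theorem allows the range of $x_1$ to be restricted. One cannot also
restrict $x_2$, even for a rigid graph over a convex set. In $\C^3$ let
\[M=\{y_1+iy_2=e^{2\pi i|w|^2}\},\qquad K=M\cap\{x=0,\ |w|\leq1\}.\]
On $M\cap\{|x|<1\}$ the function
\[f=2\pi i|w|^2+\operatorname{Log}
\bigl(1-i(x_1+ix_2)e^{-2\pi i|w|^2}\bigr)\]
is a continuous logarithm of $-i(z_1+iz_2)$, so it is CR. The centre and
the boundary of the disc $\{z=(i,0),\ |w|\leq1\}$ lie in $K$. We have $f=0$
at the centre and $f=2\pi i$ on the boundary. Hence
$f\notin\mathcal P(K)$.
\end{example}

\begin{example}
A single dependence above the diagonal can destroy the conclusion. We use
a variant of Wermer's totally real disc (see \cite{HW}). Let
$g(w)=\bar w(|w|^2-1)e^{i|w|^2}$, and let $M\subset\C^3$ be the graph
\[y_1=-x_2+\re g(w),\qquad y_2=x_1+\im g(w),\]
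that is, $z_2-iz_1=g(w)$. Here $\partial h_j/\partial x_j=0$ for $j=1,2$.
With $\rho=|w|^2$,
\[\frac{\partial g}{\partial\bar w}
=e^{i\rho}\bigl(2\rho-1+i\rho(\rho-1)\bigr)\neq0.\]
So the graph of $g$ is totally real in $\C^2$, and $M$ is linearly
equivalent to its product with $\C$. Thus $M$ is generic and $\bar w$ is CR
on all of $M$. But $M$ contains the circle $\{z=0,\ |w|=1\}$, on which
$\bar w$ is not a uniform limit of polynomials.
\end{example}

\begin{remark}
Condition \eqref{slope} enters the proof of Theorem \ref{theorem:main} only
through the choice of the angles $\alpha_j$ in Lemma \ref{lemma:phase}. It
prevents two terms of the phase from cancelling. Whether every continuous
CR function on every triangular graph over $\R\times\C^{n-d}$ is a locally
uniform limit of polynomials is not settled here.
\end{remark}

\end{document}
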